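# A short proof of the Poincaré–Bendixson theorem for meromorphic connections on the Riemann sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the Poincaré–Bendixson theorem of Abate and Tovena for geodesics of meromorphic connections on $\mathbb P^1(\mathbb C)$, with poles of any order. The original statement needs two corrections, and we show by example that neither can be avoided. Cycles of saddle connections must be replaced by finite graphs, and an exceptional case must be added. We prove that this case occurs only if the poles split into four sets, in each of which the real parts of the residues add up to $-1/2$.

## 0. Introduction

A meromorphic connection $\nabla$ on the tangent bundle of $\mathbb P^1=\mathbb P^1(\mathbb C)$ is represented in a local coordinate by a meromorphic form $k\,dz$. Let $S$ be the complement of its poles. The *geodesics* of $\nabla$ are the non-constant real curves in $S$ solving
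$$\sigma''+k(\sigma)\,\sigma'^2=0. \tag{0.1}$$
Abate and Tovena showed that these curves govern the real flow of homogeneous vector fields in $\mathbb C^2$. Their main theorem [AT, Theorems 0.1 and 4.6] sorts the geodesics into five classes, in analogy with the classical Poincaré–Bendixson theorem.

As printed, that theorem is false (Examples 4.1 and 4.2). Our purpose is to prove its corrected form by a direct argument.

The *weight* of a set $A\subseteq\mathbb P^1$ is
$$\rho(A)=\sum_{p\in A}\operatorname{Re}\operatorname{Res}_p(\nabla).$$
A geodesic is *simple* if it is injective, and *closed* if it runs round a smooth Jordan curve. A *simple loop* is a subarc forming a Jordan curve. A *saddle connection* is a geodesic tending to a pole at both ends. A *graph of saddle connections* is a connected union of finitely many disjoint simple saddle connections and their endpoints.

**Theorem 0.1:** *Let $\sigma\colon[0,\varepsilon_0)\to S$ be a geodesic, maximal in forward time, and let $W\subseteq\mathbb P^1$ be its $\omega$-limit set. Then one of the following holds.*

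- (i) *$W$ is a single pole.*
- (ii) *$\sigma$ is closed, and each of its two sides has weight $-1$.*
- (iii) *$W$ is a closed geodesic, and each of its two sides has weight $-1$.*
- (iv) *$W$ is a graph of saddle connections. It is the boundary of a domain of weight $-1$ containing $\sigma(t)$ for all $t>0$.*
- (v) *$\sigma$ has infinitely many self-intersections, and each side of each of its simple loops has weight in $(-3/2,-1)\cup(-1,-1/2)$.*
- (vi) *$\sigma$ has finitely many self-intersections, $W\cap S$ is non-empty and is locally the product of an interval and a perfect set, and the poles can be divided into four sets of weight $-1/2$.*

*If $\sigma$ is recurrent, that is, if $\sigma(t)\in W$ for some $t>0$, then (ii), (v) or (vi) holds.*

The statement in [AT] omits (vi) and requires the graph in (iv) to be a Jordan curve. All its conditions on the residues are kept here. The weight condition in (vi) gives back the original five cases for most connections:

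**Corollary 0.2:** *Suppose that the poles cannot be divided into four sets of weight $-1/2$, as is the case when there are at most three poles. Then one of (i)–(v) holds, and every recurrent geodesic is closed or has infinitely many self-intersections.*

This covers all the quadratic vector fields of [AT, Section 9].

It is known that the original list is incomplete. Abate and Bianchi [AB], working on arbitrary compact Riemann surfaces, allow graphs of saddle connections and limit sets with interior. Abate and Rakhimov [AR, Section 2 and Appendix A] add the transversally Cantor-like limit sets, which both earlier papers missed. The resulting proof extends the geodesic to a smooth singular line field and applies Hounie's classification of minimal sets [H]. We treat only the sphere, and need neither step. Our method also yields the finer description of $W$ given in those papers:

**Theorem 0.3:** *In case (vi), $W$ is the closure of a simple geodesic. Moreover, one of the following holds.*

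- (a) *$W=\mathbb P^1$.*
- (b) *$W\cap S$ is locally the product of an interval and a Cantor set.*
- (c) *$W$ has interior points, and $\partial W$ is a non-empty finite disjoint union of graphs of saddle connections in which every edge lies on a cycle.*

The proof has three ingredients. First, a simple geodesic crosses a small box along exactly parallel segments. Second, its excursions outside the box lie in finitely many Euclidean rectangles. Third, a side of an embedded rectangle is a finite chain of geodesics. If the crossings have an isolated accumulation point, one rectangle suffices, and we get (iii) or (iv). Otherwise a count of right angles gives (vi).

Several ideas come from earlier work. Affine charts and the angle formula of Lemma 1.1 are in [AT, Section 2 and Theorem 4.1], and we reprove what we need. Obtaining parallelism from the discreteness of angle sums, and counting the poles enclosed by returning arcs, both appear in the proof of [AT, Theorem 4.6]. Decompositions into rectangles are classical for quadratic differentials [S]. Kholikova and Eralieva [KE, Section 4] use finitely many return types and Euclidean quadrilaterals for Fuchsian connections with real periods, and our Lemmas 2.1 and 3.2 are close to theirs. The weight condition in (vi) is new as far as we know; it is an analogue of the three pole theorem of Jenkins [J].

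Section 1 proves the angle formula, and Section 2 studies embedded rectangles. Section 3 applies both to simple geodesics. Section 4 contains the proof of Theorem 0.1 and the two counterexamples. Theorem 0.3, which is not needed for Theorem 0.1, is proved in Section 5.

## 1. Affine charts and geodesic polygons

Besides elementary complex analysis, the proofs use two classical facts.

- The theorem of turning tangents [dC, Section 4-5]: along a positively oriented, piecewise regular Jordan curve in $\mathbb C$, the rotation of the tangent along the arcs plus the sum of the external angles is $2\pi$.
- The Jordan curve theorem and its form for crosscuts [N, Chapter V]: a crosscut divides a Jordan domain into two Jordan domains, each bounded by the crosscut and one of the two boundary arcs joining its ends.

A change of coordinate adds a holomorphic form to $k\,dz$, so poles and residues are well defined. Near a point of $S$, choose a holomorphic $J$ with $J'=\exp\int k\,dz$. For every curve $\sigma$,
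$$(J\circ\sigma)''=J'(\sigma)\bigl(\sigma''+k(\sigma)\sigma'^2\bigr).$$

**Definition 1.1:** An injective $J$ of this form is an *affine chart*. A map from a subset of $\mathbb C$ to $S$ is *affine* if it is locally the inverse of an affine chart.

Two affine charts differ locally by a map $w\mapsto aw+b$, and in these charts geodesics are straight lines. Hence two geodesics tangent at a point have the same maximal extension, up to reparametrization. Also, a maximal geodesic entering a compact convex subset of a chart crosses it and leaves it.

**Definition 1.2:** A *geodesic polygon* is a Jordan domain in $\mathbb P^1$ whose boundary lies in $S$ and consists of finitely many geodesic arcs.

Its external angles lie in $(-\pi,\pi)$, because two segments forming a cusp would overlap.

**Lemma 1.1:** *The external angles $\epsilon_j$ of a geodesic polygon $D$ satisfy*
$$\sum_j\epsilon_j=2\pi\bigl(1+\rho(D)\bigr).$$

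*Proof:* Choose the coordinate so that $\infty\notin\overline D$. By (0.1), $(\log\sigma')'=-k(\sigma)\sigma'$ along each side. The tangent therefore turns along the sides by a total of $-\operatorname{Im}\int_{\partial D}k\,dz=-2\pi\rho(D)$. Now apply the theorem of turning tangents. ∎

Applying the lemma to both sides of a small triangle gives
$$\rho(\mathbb P^1)=-2. \tag{1.1}$$

**Corollary 1.2:** *Let $D$ be a side of a simple loop of a geodesic. If the loop closes without a corner, then the geodesic is closed and $\rho(D)=-1$. Otherwise $\rho(D)\in(-3/2,-1)\cup(-1,-1/2)$.*

*Proof:* Apply Lemma 1.1 with one vertex. If the angle vanishes, uniqueness forces the whole geodesic to run round the loop. ∎

A non-injective geodesic contains a simple loop. So a geodesic without transversal self-intersections is simple or closed.

## 2. Embedded rectangles

**Lemma 2.1:** *Let $Q$ be a geodesic polygon with no poles and with exactly four vertices, each of inner angle $\pi/2$. Then $\overline Q$ is the image of a closed Euclidean rectangle under an injective affine map.*

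*Proof:* Since $\overline Q\subset S$ is simply connected, an affine chart continues analytically to a function $J$ on $\overline Q$. It sends $\partial Q$ to a closed polygonal line with four left turns of $\pi/2$, that is, once round a rectangle. By the argument principle, $J$ maps $\overline Q$ bijectively onto that rectangle. ∎

The next lemma is all we need about geodesics near a pole.

**Lemma 2.2:** *Every pole $p$ has a neighbourhood containing no geodesic that is defined on a bounded interval and tends to $p$ at both ends.*

*Proof:* Work in a small coordinate disc centred at $p=0$. There $a=1/k$ is holomorphic and vanishes only at $0$. Put $f=1+a'$. Suppose $\sigma$ is such a geodesic, and set $u=a(\sigma)/\sigma'$. By (0.1),
$$u'=f(\sigma).$$
So $u$ has finite limits at both ends of the interval. If one of them were non-zero, then $|\sigma'|\le C|\sigma|$ near that end, and $\sigma$ could not reach $0$ in finite time. Hence both limits vanish.

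If $f(0)\neq0$, take the disc so small that $\operatorname{Re}(f/f(0))>0$ on it. Then $\operatorname{Re}(u/f(0))$ is strictly increasing, a contradiction.

If $f(0)=0$, then $a$ has a simple zero, so $f/a$ has a holomorphic primitive $g$. From $u'/u=(g\circ\sigma)'$ we get $u=c\,e^{g(\sigma)}$ with $c\ne0$, and this does not tend to $0$. ∎

**Proposition 2.3:** *Let $R=(0,L)\times(0,h)\subset\mathbb C$. Let $F\colon R\to S$ be an injective affine map that extends affinely to neighbourhoods of the corners $0$ and $L$. Then $F$ extends continuously to the side $[0,L]$. The set of $t\in[0,L]$ with $F(t)\in S$ has finitely many components, and $F$ extends affinely near each of its points.*

*Proof:* Fix $t\in(0,L)$. The cluster set of $F$ at $t$ is connected. So either $F$ tends to a pole at $t$, or there are points $w_n\to t$ in $R$ with $F(w_n)\to z\in S$. We claim that in the second case $F$ extends affinely near $t$.

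Let $\psi\colon\mathbb D\to S$ be the inverse of an affine chart onto the unit disc, with $\psi(0)=z$. Near $w_n$ we have $F=\psi\circ A_n$, where $A_n$ is an affine map of $\mathbb C$. We may assume $|A_n(w_n)|<1/3$. By the identity principle, $F=\psi\circ A_n$ on the convex set $R\cap A_n^{-1}(\mathbb D)$. The claim follows if $t\in A_n^{-1}(\mathbb D)$ for some $n$.

Suppose this never happens. Let $V_n$ be the disc centred at $w_n$ whose image under $A_n$ has radius $1/3$. The concentric disc of twice the radius misses $t$, so $V_n$ has radius at most $|w_n-t|/2$. Along a subsequence, the $V_n$ are therefore disjoint and their upper halves lie in $R$. Since $F$ is injective, the maps $A_n$ send these halves to infinitely many disjoint half-discs of radius $1/3$ in $\mathbb D$. This is impossible, and the claim is proved.

Thus $F$ has a limit at every point of $[0,L]$, and so extends continuously. On each component of $\{t\in[0,L]:F(t)\in S\}$ it is a geodesic. If there were infinitely many components, uniform continuity would give arbitrarily small saddle connections defined on bounded intervals, contrary to Lemma 2.2. ∎

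## 3. Simple geodesics

In this section $\sigma\colon[0,\varepsilon_0)\to S$ is a simple geodesic, maximal in forward time, whose $\omega$-limit set $W$ meets $S$. We freely replace $\sigma$ by a tail, which does not change $W$.

**Lemma 3.1:** *Every $z_0\in W\cap S$ has arbitrarily small neighbourhoods with the following property. In an affine chart centred at $z_0$ the neighbourhood is the square $[-2,2]^2$, and a tail of $\sigma$ meets it in an infinite sequence of horizontal segments, each crossing it from side to side.*

*Proof:* Take an affine chart centred at $z_0$ whose image contains $\overline{\mathbb D}$, and start $\sigma$ outside $\overline{\mathbb D}$. Then $\sigma$ meets $\overline{\mathbb D}$ in disjoint chords. Fix a small $\delta>0$, and list in order of time the chords $c_1,c_2,\dots$ that meet the disc $\{|w|\le\delta\}$. Let $\theta_n\in[0,\pi/2]$ be the angle between the lines of $c_n$ and $c_{n+1}$.

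Follow $\sigma$ from the point where $c_n$ leaves the small disc to the point where $c_{n+1}$ enters it, and close up with a straight segment. This gives a Jordan curve with two vertices. Modulo $2\pi$, its external angles add up to the oriented angle from $c_{n+1}$ to $c_n$. Since $\rho$ takes finitely many values, Lemma 1.1 shows that $\theta_n$ belongs to a finite set independent of $n$ and $\delta$.

If $\theta_n\neq0$, the two lines meet within distance $\delta/\sin(\theta_n/2)$ of the origin. As the chords are disjoint, $\sin(\theta_n/2)<\delta$. So for small $\delta$ every $\theta_n$ vanishes. Rotate and rescale the chart so that the chords are horizontal and $[-2,2]^2$ lies in the small disc. ∎

We identify the square with its image in $S$. The segments have distinct heights. If $K$ is the set of accumulation points of these heights in $(-2,2)$, then
$$W\cap(-2,2)^2=(-2,2)\times K. \tag{3.1}$$
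The horizontal direction at a point of $W\cap S$ is the limit of the nearby tangent lines of $\sigma$, so it does not depend on the square. By (3.1), $W\cap S$ is a disjoint union of maximal geodesics following this direction. We call them *leaves*. A leaf has no transversal self-intersections, so it is simple or closed.

**Definition 3.1:** A *box* is a set $B=[-1,1]\times[a,b]$, with $-2<a<b<2$, that $\sigma$ crosses infinitely often. The crossings are the *passes*. The arcs of $\sigma$ between consecutive passes are the *excursions*. An excursion with both ends on the same vertical side of $B$ is a *U-turn*.

The excursions are disjoint crosscuts of the Jordan domain $\mathbb P^1\setminus B$, perpendicular to the vertical sides of $B$. For an excursion $\alpha$, let $D(\alpha)$ be the component of $\mathbb P^1\setminus(B\cup\alpha)$ that does not border on the top side of $B$. Any two of these domains are nested or disjoint.

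**Definition 3.2:** Two excursions have the same *type* if their ends lie on the same sides of $B$ and their domains contain the same poles.

There are finitely many types.

**Lemma 3.2:** *For each type containing at least two excursions there is an injective affine map $F\colon[0,L]\times I\to S$, with $I$ a bounded interval, such that:*

- *$F$ sends the two vertical sides into vertical sides of $B$;*
- *each excursion of that type is the image of a segment $[0,L]\times\{y\}$, and $I$ is the convex hull of these values of $y$.*

*Proof:* Let $\alpha\ne\alpha'$ have the same type. If they are not U-turns, then $D(\alpha)$ and $D(\alpha')$ both border on the bottom side of $B$. If they are U-turns, each domain has just two right angles, hence weight $-1/2$ by Lemma 1.1, and so the two domains share a pole. In both cases the domains are nested.

The region between $\alpha$ and $\alpha'$ thus has four right angles and no poles. By Lemma 2.1 it is a rectangle. Any two rectangles obtained from the given type lie in a third, so their affine parametrizations can be normalized to agree. Their union gives $F$. ∎

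We call $F$, or its image, a *band*. Near each vertical side, $F$ coincides with an affine parametrization of the square, so it extends affinely to the corners.

If an endpoint of $I$ does not belong to $I$, Proposition 2.3 extends $F$ to the corresponding horizontal side. We call this a *free side* of the band. It is a limit of excursions, in the $C^1$ sense away from the poles. Hence a free side lies in $W$, and consists of poles and finitely many arcs of leaves.

**Proposition 3.3:** *Suppose that $K$ has an isolated point for some square. Then $W$ is a closed geodesic or a graph of saddle connections. Moreover, $W$ is the boundary of a domain $\Omega$ of weight $-1$ containing a tail of $\sigma$.*

*Proof:* After an affine change of chart that shrinks the square, we may assume that the isolated point is $0$ and that the heights accumulate at it from above. Take $B=[-1,1]\times[0,h]$ with $K\cap[0,h]=\{0\}$. Along a tail, the successive passes have heights $y_n>0$ with $y_n\to0$. Let $\alpha_n$ be the excursion following the $n$-th pass.

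U-turns of one type have nested intervals between their ends. As $y_n\to0^+$, there are therefore only finitely many U-turns. So along a tail all passes have the same direction, say from left to right; the other case is its mirror image.

Now $\alpha_n$ joins $1+iy_n$ to $-1+iy_{n+1}$, and $D(\alpha_n)\subset D(\alpha_m)$ whenever $y_n<y_m$. The set of poles in $D(\alpha_n)$ is therefore eventually constant. Along a further tail, all excursions lie in one band $F$. We normalize it so that
$$F(iy)=1+iy,\qquad F(L+iy)=-1+i(\lambda y+\mu)$$
for some real $\lambda,\mu$. From $y_{n+1}=\lambda y_n+\mu$ and $y_n\to0^+$ we get $\mu=0$ and $0<\lambda<1$.

The passes converge to the bottom side of $B$, and the excursions converge to the free side $F([0,L])$. So $W$ is the closed curve formed by these two sides. If it contains no pole, it is a closed leaf. Otherwise the poles cut it into finitely many saddle connections. These are leaves, so they are simple, and any two are disjoint or equal.

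It remains to construct $\Omega$. Put
$$\Omega_n=\mathbb P^1\setminus\Bigl(\overline{D(\alpha_n)}\cup\bigl([-1,1]\times[0,y_n]\bigr)\Bigr).$$
This is a geodesic polygon bounded by the $n$-th pass, by $\alpha_n$, and by the segment from $-1+iy_{n+1}$ to $-1+iy_n$. Its external angles are $\pi/2$ and $-\pi/2$, so $\rho(\Omega_n)=-1$.

The $\Omega_n$ increase, so their union $\Omega$ is a domain of weight $-1$. It contains a tail of $\sigma$, because the $n$-th pass and $\alpha_n$ lie in $\Omega_{n+2}$. It misses $W$, because $\sigma$ stays outside $\Omega_n$ from the $n$-th pass on. Hence $W\subseteq\partial\Omega$. Conversely, each point of $\partial\Omega$ is a limit of points of the curves $\partial\Omega_n$ as $n\to\infty$, and so lies in $W$. ∎

**Proposition 3.4:** *Suppose that $K$ has at least three points for some square. Then the poles can be divided into four sets of weight $-1/2$.*

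*Proof:* Take $\kappa_1<\kappa_2<\kappa_3$ in $K$. Choose a crossing of the square at a height close to $\kappa_2$. Then choose two later crossings, at heights $a$ close to $\kappa_1$ and $b$ close to $\kappa_3$. The top and bottom sides of $B=[-1,1]\times[a,b]$ are passes, each preceded and followed by other passes. So every corner of $B$ is an end of an excursion.

Cut $\mathbb P^1\setminus B$ along the excursions ending at the corners, and let $D$ be one of the resulting geodesic polygons. Since these excursions prolong the horizontal sides of $B$, the boundary of $D$ consists of $m$ vertical segments alternating with arcs of $\sigma$, joined at $2m$ inner angles of $\pi/2$. We have $m\ge1$, because $\sigma$ is simple. Lemma 1.1 gives
$$\rho(D)=\frac m2-1\in\Bigl\{-\frac12,\,0,\,\frac12,\dots\Bigr\}.$$
By (1.1) these weights add up to $-2$, so at least four of them equal $-1/2$. Three such polygons give three of the required sets. The remaining poles form the fourth. ∎

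## 4. The Poincaré–Bendixson theorem

*Proof of Theorem 0.1:* If $\sigma$ is closed, Corollary 1.2 gives (ii). If it is not closed and has infinitely many self-intersections, the same corollary gives (v).

In the remaining case a tail of $\sigma$ is simple. The set $W$ is non-empty and connected. If it misses $S$, it is a single pole, so (i) holds and $\sigma$ is not recurrent. If it meets $S$, Section 3 applies. When no set $K$ has an isolated point, (3.1) and Proposition 3.4 give (vi).

When some $K$ has an isolated point, Proposition 3.3 describes $W$ and $\Omega$. Suppose that $\sigma(t_0)\in W$ for some $t_0>0$, and take a square centred at $\sigma(t_0)$. Then $\sigma$ is horizontal at time $t_0$, for otherwise it would cross infinitely many of its later segments. So $\sigma$ lies in a leaf of $W=\partial\Omega$, although its tail lies in $\Omega$. This contradiction shows that $\sigma$ is not recurrent and that $\sigma(t)\in\Omega$ for all $t>0$. Thus (iii) or (iv) holds, the weights in (iii) being given by Corollary 1.2. ∎

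Corollary 0.2 follows at once. We now show that both changes to the statement in [AT] are necessary.

**Example 4.1:** This is the classical quadratic differential with four simple poles (see [S]). Let $\wp$ be the Weierstrass function of $\Lambda=\mathbb Z+i\mathbb Z$, so that $\wp'^2=P(\wp)$ for a cubic $P$ with distinct roots. Take $k=-P'/2P$. The poles are the roots of $P$ and $\infty$, each with residue $-1/2$.

The line $w(t)=i/3+(1+i\sqrt2)\,t$ avoids $\frac12\Lambda$. Since $\wp''=P'(\wp)/2$, the curve $\sigma(t)=\wp(w(t))$, $t\ge0$, solves (0.1).

Suppose $\sigma(s)=\sigma(t)$. Then $w(s)\pm w(t)\in\Lambda$ for one of the signs. The plus sign would put $w\bigl(\frac{s+t}2\bigr)$ in $\frac12\Lambda$, and the minus sign forces $s=t$. So $\sigma$ is simple. A half-line of irrational slope is dense in $\mathbb C/\Lambda$, so $W=\mathbb P^1$. Thus $\sigma$ is recurrent and satisfies none of (i)–(v).

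**Example 4.2:** We use a gluing construction; for others see [NST] and [K]. Give the half-cylinder $\{\operatorname{Im}\xi\ge0\}/(\log2)\mathbb Z$ the affine charts $w=e^\xi$. Its boundary is the segment $1\le w\le2$ with its ends identified. Fold this boundary by $w\mapsto3-w$, and add a point at $\operatorname{Im}\xi=+\infty$.

The result is a sphere with three special points: $w=3/2$, the point $w=1\sim2$, and the added point. Put $\beta=(\log2)/2\pi i$. Near these points the affine charts are branches of $\zeta^c$, up to affine maps, where $\zeta$ is a local coordinate and
$$c=\tfrac12,\qquad c=\tfrac12-\beta,\qquad c=\beta,$$
respectively. In such a coordinate $k=(c-1)/\zeta$. We have therefore defined a meromorphic connection on $\mathbb P^1$ with three simple poles.

The geodesic $\xi=\log(t+i)$, $t\ge0$, is simple, because $\operatorname{Im}\xi$ decreases strictly to $0$. Since $\operatorname{Re}\xi\to+\infty$, its $\omega$-limit set is the folded boundary. This is one saddle connection joining two distinct poles, and so is not a Jordan curve.

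## 5. The exceptional limit sets

Throughout this section we are in case (vi), and $\sigma$ is replaced by a simple tail.

**Lemma 5.1:** *Every half-leaf $\ell$ either tends to a pole or has limit set $W$.*

*Proof:* Suppose that $\ell$ does not tend to a pole. Then it accumulates at some $z\in W\cap S$. Take any other point $q\in W\cap S$, a small box $B$ centred at $q$, and a short vertical segment $\tau$ centred at $z$ and disjoint from $B$. Then $\ell$ crosses the interior of $\tau$ infinitely often.

Let $\alpha,\alpha'$ be excursions of the same type. From each point of $\tau\cap\alpha$, the segment $\tau$ runs vertically through the rectangle between them until it reaches $\alpha'$ or ends. Hence
$$\#(\tau\cap\alpha)\le\#(\tau\cap\alpha')+2.$$
As there are finitely many types, $\#(\tau\cap\alpha)$ is bounded over all excursions.

Suppose that a tail of $\ell$ missed $B$. By continuous dependence on initial conditions, some excursions would follow arbitrarily long arcs of this tail, and would cross $\tau$ arbitrarily often. This is impossible, so $\ell$ accumulates at $q$. Finally, $W\cap S$ is dense in $W$, because $W$ is connected and there are finitely many poles. ∎

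*Proof of Theorem 0.3:* Take a box $B$ centred at a point of $W\cap S$. Apart from the corners, each point of $W$ on a vertical side of $B$ is a limit of ends of excursions. With finitely many exceptions, it therefore lies on a vertical side of a band. The leaf leaving $B$ at such a point crosses the band and returns to $B$.

A non-empty perfect set is uncountable, so uncountably many leaves meet $B$. One of them avoids all the exceptional points and hence crosses $B$ infinitely often. By Lemma 5.1 it is dense in $W$. It is not closed, since $K$ is perfect, so it is simple.

If $W$ has empty interior, the sets $K$ are perfect and nowhere dense, which gives (b).

Suppose now that $W\ne\mathbb P^1$ has interior points, and choose $B\subset\operatorname{int}W$. By (3.1), both $S\cap\operatorname{int}W$ and $S\cap\partial W$ are unions of leaves. So all excursions and bands lie in $\operatorname{int}W$. A tail of $\sigma$ lies in the union of $B$ and finitely many bands. Therefore $\partial W$ lies in the free sides of these bands, and consists of poles and finitely many leaves. None of these leaves is dense in $W$, so by Lemma 5.1 they are saddle connections.

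The set $\partial W$ has no isolated points, since $W$ is closed, connected and not a point. Its saddle connections meet each square in finitely many segments. So each perfect set $K$ is a finite union of non-degenerate intervals, and each edge of $\partial W$ has $W$ on exactly one side. An edge of a finite plane graph that separates two different faces lies on a cycle. This gives (c). ∎

## References

[AB] M. Abate, F. Bianchi: *A Poincaré–Bendixson theorem for meromorphic connections on Riemann surfaces.* Math. Z. **282** (2016), 247–272.

[AR] M. Abate, K. Rakhimov: *Dynamics of Fuchsian meromorphic connections with real periods.* arXiv:2406.13353, 2024.

[AT] M. Abate, F. Tovena: *Poincaré–Bendixson theorems for meromorphic connections and holomorphic homogeneous vector fields.* J. Differential Equations **251** (2011), 2612–2684; arXiv:0903.3485.

[dC] M. P. do Carmo: *Differential geometry of curves and surfaces.* Prentice-Hall, Englewood Cliffs, 1976.

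[H] J. Hounie: *Minimal sets of families of vector fields on compact surfaces.* J. Differential Geom. **16** (1981), 739–744.

[J] J. A. Jenkins: *A topological three pole theorem.* Indiana Univ. Math. J. **21** (1972), 1013–1018.

[K] A. Kachkachi: *Rotation number for a homogeneous vector field in $\mathbf C^2$.* arXiv:2605.26342, 2026.

[KE] M. Kholikova, O. Eralieva: *Transversally Cantor-like limit sets for meromorphic connections.* arXiv:2611.41557, 2026.

[N] M. H. A. Newman: *Elements of the topology of plane sets of points.* Second edition, Cambridge University Press, Cambridge, 1951.

[NST] D. Novikov, B. Shapiro, G. Tahar: *On limit sets for geodesics of meromorphic connections.* J. Dyn. Control Syst. **29** (2023), 55–70.

[S] K. Strebel: *Quadratic differentials.* Springer, Berlin, 1984.
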